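# Non-conducting states of oscillator chains between two Nosé–Hoover thermostats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heat conduction is often simulated by attaching Nosé–Hoover thermostats at different temperatures to the two ends of a chain of oscillators. Such computations presuppose that almost every trajectory has the same steady state, and that this state carries a current. To our knowledge, neither property has been proved or disproved for an interacting chain.

We show that both fail in three standard models. A set of positive measure is filled with invariant tori on which the total heat exchanged with each thermostat stays bounded for all time. For chains of three or more rotors, this holds for all temperatures, thermostat masses and coupling strengths, and the proportion of such initial conditions tends to one at high energy. For the Fermi–Pasta–Ulam β chain with free ends, it holds for every length and any two distinct temperatures when the thermostats are light. For the $\phi^4$ chain, it holds when the thermostats are heavy and the coupling is weak.

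## 1. Introduction

Deriving the transport of heat from the equations of motion is a basic problem of nonequilibrium statistical mechanics [3, 21]. The usual test systems are chains of $N$ particles with Hamiltonian

$$H(q,p)=\sum_{i=1}^N\Big(\frac{p_i^2}{2}+U(q_i)\Big)+\sum_{i=1}^{N-1}V(q_{i+1}-q_i).\tag{1}$$

Three choices have been simulated extensively:

- the rotor chain [15], with $U=0$ and $V(r)=1-\cos r$;
- the Fermi–Pasta–Ulam (FPU) β chain [20], with $U=0$ and $V(r)=r^2/2+\beta r^4/4$;
- the $\phi^4$ chain [1], with $U(q)=q^4/4$ and $V(r)=\kappa r^2/2$.

The end particles are coupled to reservoirs at temperatures $T_1\ne T_N$. The conductivity is then read off from the time average

$$\bar J=\lim_{t\to\infty}\frac1t\int_0^tJ(s)\,ds\tag{2}$$

of the power $J$ supplied by one reservoir. This procedure raises two questions.

**(i)** Does a single probability measure, the steady state, give the time averages for Lebesgue-almost every initial condition?

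**(ii)** Is $\bar J\neq0$ for Lebesgue-almost every initial condition?

For stochastic reservoirs, uniqueness of the steady state is known for large classes of oscillators [11, 13] and for three rotors [12], and positivity of the current is proved in [13]. Many simulations, from [20] to the recent [9], use instead the deterministic thermostat of Nosé and Hoover [17, 23]. For deterministic thermostats, affirmative answers are usually postulated, in the spirit of the chaotic hypothesis [14, 25]. The analogous statements are theorems for a thermostatted Lorentz gas in a weak field [10], but we know of no proof or disproof for a chain.

The rigorous results closest to ours concern one thermostat at equilibrium. Legoll, Luskin and Moeckel [18, 19] found that averaging the Nosé–Hoover equations of an integrable system leaves many first integrals. For one degree of freedom and a heavy thermostat, they deduced non-ergodicity from Moser's twist theorem. Butler [5, 6, 7] obtained invariant tori at high temperature, for other single thermostats, and in several degrees of freedom. These proofs use an invariant density or Nosé's Hamiltonian, and neither is available when $T_1\ne T_N$. Away from equilibrium, tori without heat flow were observed numerically for one oscillator with a position-dependent temperature [26]. The coexistence of tori and attractors in reversible systems was reported in [24].

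In this article we carry the idea of [19] over to heat conduction, and answer (i) and (ii) in the negative. In each model we find a regime in which averaging gives each thermostat its own action variable, whatever the temperature of the other. A reversing symmetry then takes the place of the invariant density, and it also forces the current to vanish.

Section 2 gives the equations and Section 3 the perturbation theory. Section 4 studies a thermostatted free particle. Section 5 treats the rotor chain, with no restriction on its parameters. In Section 6 we show that a light thermostat merely changes the mass of a drifting particle, and apply this to the FPU chain. Section 7 treats the $\phi^4$ chain.

The ends of the chain (1) are free, which is one of the two boundary conditions considered in [21]. Our results do not cover the FPU chain with fixed ends. They also leave open whether a conducting state attracts other initial conditions, as simulations indicate.

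## 2. Chains between two thermostats

We assume that $U$ and $V$ are even and real analytic, and we set $r_i=q_{i+1}-q_i$ and $F_i=-\partial H/\partial q_i$. The equations of motion are

$$\dot q_i=p_i,\qquad \dot p_i=F_i(q)-\frac{\xi_i}{Q_i}p_i,\qquad \dot\xi_j=p_j^2-T_j\quad(j=1,N),\tag{3}$$

where the friction term is present only for $i=1,N$. The constants $Q_j>0$ are the thermostat masses. For rotors, $q_i\in\mathbb T=\mathbb R/2\pi\mathbb Z$. For the FPU chain, we remove the translations and use $(r,p,\xi)\in\mathbb R^{2N+1}$.

The energy satisfies $\dot H=J_1+J_N$, where $J_j=-\xi_jp_j^2/Q_j$ is the power supplied by thermostat $j$. Phase space volume contracts at the rate $\xi_1/Q_1+\xi_N/Q_N$, whose average is the entropy production.

Since the potentials are even, (3) is reversible with respect to

$$\mathcal R(q,p,\xi)=(-q,p,-\xi).\tag{4}$$

That is, $\mathcal R$ maps solutions to solutions run backwards. Unlike the usual time reversal, it preserves the direction of motion.

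A vector $\omega\in\mathbb R^d$ is Diophantine if $|k\cdot\omega|\ge c|k|^{-\tau}$ for some $c,\tau>0$ and all $k\in\mathbb Z^d\setminus\{0\}$. A *symmetric torus* is the image of an analytic embedding $\Gamma$ of some $\mathbb T^d$ such that $\Gamma(-x)=\mathcal R\Gamma(x)$ and, for a Diophantine $\omega$, all curves $\Gamma(x+t\omega)$ are solutions. We denote the union of these tori by $\mathcal I$. Lebesgue measure is written $|\cdot|$. For $\mathcal I$ it can be read as inner measure, since the proofs produce compact subsets.

**Lemma 2.1.** *Along every trajectory in $\mathcal I$,*

$$\sup_{t\in\mathbb R}\Big|\int_0^tJ_j(s)\,ds\Big|<\infty\qquad(j=1,N),$$

*and the entropy production is zero. If $|\mathcal I|>0$, both (i) and (ii) have negative answers. Moreover, no countable family of measures then describes almost all trajectories.*

*Proof.* The currents and the contraction rate are analytic and odd under $\mathcal R$. For such a function $A$, the function $A\circ\Gamma$ has mean zero. Since $\omega$ is Diophantine, $A\circ\Gamma=\omega\cdot\partial_xh$ for some analytic $h$, so the time integral of $A$ is bounded.

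The time averages along a trajectory in $\mathcal I$ are given by a measure whose support is its torus. Each torus is a null set, so a given measure describes only a null subset of $\mathcal I$. ∎

## 3. Reversible systems with fast angles

The methods of this section are classical. We include proofs because we need particular uniform versions of the results.

### 3.1. Averaging to all orders

Let $S$ be a linear involution and $\mathcal C$ a compact $S$-invariant set. Consider a system

$$\psi'=\nu(Z)+\varepsilon a(\psi,Z,\varepsilon),\qquad Z'=\varepsilon b(\psi,Z,\varepsilon),\tag{5}$$

which is analytic near $\mathbb T^d\times\mathcal C\times\{0\}$ and reversible with respect to $(\psi,Z)\mapsto(-\psi,SZ)$. We write $\langle\cdot\rangle$ for the mean over the angles, and consider two cases:

(a) $d=1$ and $\nu\ne0$ on $\mathcal C$. We then put $\varrho=|\varepsilon|$.

(b) $\mathcal C=\{Z^*\}$ and $\nu(Z^*)$ is Diophantine. We then put $\varrho=|\varepsilon|+|Z-Z^*|$.

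**Lemma 3.1.** *For every $n\ge2$, an analytic change of variables of the form $\mathrm{id}+O(\varepsilon)$, commuting with the involution, transforms (5) into*

$$\psi'=\nu(Z)+\varepsilon\bar a(Z,\varepsilon)+O(\varrho^n),\qquad Z'=\varepsilon\bar b(Z,\varepsilon)+O(\varrho^n)\tag{6}$$

*on a complex neighbourhood of $\mathbb T^d\times\mathcal C\times\{0\}$. The system without remainders is reversible, and $\bar b(Z,0)=\langle b(\cdot,Z,0)\rangle$.*

*Proof.* For $i=1,\dots,n-1$ in turn, let $(a_i,b_i)$ be the coefficient of $\varepsilon^i$ in the current vector field. Substitute $(\psi+\varepsilon^ih^\psi,Z+\varepsilon^ih^Z)$ for $(\psi,Z)$, where $h^\psi,h^Z$ have mean zero and

$$\nu\cdot\partial_\psi h^Z=b_i-\langle b_i\rangle,\qquad \nu\cdot\partial_\psi h^\psi=a_i-\langle a_i\rangle+D\nu\,h^Z.$$

In case (a), these equations are solved by quadrature. In case (b), we solve them up to $O(|Z-Z^*|^n)$ by polynomials of degree less than $n$ in $Z-Z^*$. Each coefficient is found by inverting $\nu(Z^*)\cdot\partial_\psi$ on an analytic function of mean zero.

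The solutions are unique, so the substitution commutes with the involution. It leaves the lower powers of $\varepsilon$ unchanged. It replaces $(a_i,b_i)$ by its mean, up to $O(|Z-Z^*|^n)$ in case (b). ∎

### 3.2. Persistence of invariant tori

KAM theory for reversible systems goes back to Moser [22]. See [4] for the weak nondegeneracy condition (8), which is due to Pyartli and Rüssmann. We need a threshold which is polynomial in the data and independent of the size of the frequencies, and we obtain it from Arnold's iteration [2].

Let $Y\subset\mathbb R^m$ be a closed box with sides at most 1. Consider

$$\dot x=\omega(y)+f(x,y),\qquad \dot y=g(x,y),\qquad x\in\mathbb T^d,\tag{7}$$

with $f$ even and $g$ odd in $x$. Symmetry of tori refers here to $(x,y)\mapsto(-x,y)$.

**Theorem 3.2.** *There are $b,\gamma_0>0$, depending only on $d$, $m$ and $\ell$, with the following property. Let $0<\gamma\le\gamma_0$. Suppose that (7) is real analytic on the complex domain $|\mathrm{Im}\,x|<\gamma$, $\mathrm{dist}(y,Y)<\gamma$, with $|D\omega|\le\gamma^{-1}$ and $|f|,|g|\le\gamma^b$ there. Suppose also that*

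$$\max_{1\le|\beta|\le\ell}|\partial_y^\beta(e\cdot\omega)(y)|\ge\gamma\quad\text{for all }y\in Y\text{ and all unit }e\in\mathbb R^d.\tag{8}$$

*Then $\mathbb T^d\times Y$ contains a compact union of symmetric tori whose complement has measure at most $\gamma$.*

*Proof.* The constants $C,c$ depend only on $d,m,\ell$.

*A measure estimate.* Let $\phi\in C^{\ell+1}(Y)$ satisfy the bound (8) with $\gamma/2$ in place of $\gamma$. Suppose that its derivatives of orders $1,\dots,\ell+1$ are bounded by $C\gamma^{-\ell-1}$. We claim that

$$|\{y\in Y:|\phi(y)|\le\eta\}|\le\gamma^{-C}\eta^{1/\ell}\qquad(0<\eta\le1).\tag{9}$$

At each point, some directional derivative of some order $i\in\{1,\dots,\ell\}$ has modulus at least $c\gamma$. This persists, with a smaller $c$, on the part of $Y$ within distance $c\gamma^{\ell+2}$. We can cover $Y$ by $\gamma^{-C}$ such convex sets. If a function on an interval has $i$th derivative at least $\lambda$ in modulus, the set where the function is at most $\eta$ in modulus has length at most $C(\eta/\lambda)^{1/i}$ [8]. Fubini's theorem gives (9).

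*The iteration.* Put

$$\vartheta=\frac1{2d\ell},\quad L=2\ell+20,\quad \delta_j=\gamma^{a(3/2)^j},\quad K_j=\delta_j^{-\vartheta},\quad s_j=\frac{(1+2^{-j})\gamma}2,\quad b=aL.$$

We choose $a$ large and then $\gamma_0$ small. In particular, $\gamma\ge s_j-s_{j+1}\ge\delta_j^{\vartheta/2}\ge\delta_j^{1/4}$.

Let $Y_0$ consist of the points of $Y$ at distance at least $\delta_0$ from its boundary. We construct decreasing compact sets $Y_j$ and reversible vector fields $X_j=N_j+P_j$, with $N_j=(\omega_j(y),0)$ and $P_j=(f_j,g_j)$, such that

$$|P_j|\le\delta_j^L,\quad |D\omega_j|\le2\gamma^{-1}\quad\text{on }\mathcal D_j=\{|\mathrm{Im}\,x|<s_j,\ \mathrm{dist}(y,Y_j)<\delta_j^2\}.\tag{10}$$

The field $X_0$ is (7). Given $X_j$, write $\delta=\delta_j$ and set

$$Y_{j+1}=\{y\in Y_j:|k\cdot\omega_j(y)|\ge\delta\text{ for }0<|k|\le K_j\}.$$

These divisors are at least $\delta/2$ in modulus within complex distance $2\delta^3$ of $Y_{j+1}$. Let $\Pi$ retain the Fourier modes $0<|k|\le K_j$, of which there are at most $C\delta^{-1/2}$. Define $h=(h^x,h^y)$, of mean zero, by

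$$\omega_j\cdot\partial_xh^y=\Pi g_j,\qquad \omega_j\cdot\partial_xh^x=\Pi f_j+D\omega_j\,h^y.\tag{11}$$

Estimating each mode gives $|h|\le C\gamma^{-1}\delta^{L-5/2}\le\delta^{L-3}$. By Cauchy's estimate, $|Dh|\le C\delta^{L-6}$ on $\mathcal D_{j+1}$.

The map $\Phi_j=\mathrm{id}+h$ sends $\mathcal D_{j+1}$ into $\mathcal D_j$, at distance at least $\delta^2/2$ from the boundary. Since $h^x$ is odd and $h^y$ is even, the pull-back $X_{j+1}$ of $X_j$ is reversible. Since $g_j$ is odd, $\langle g_j\rangle=0$, so $N_{j+1}=N_j+\langle P_j\rangle$ has the required form. By (11),

$$
\begin{aligned}
(1+Dh)P_{j+1}={}&[N_j\circ\Phi_j-N_j-DN_j\,h]+[P_j\circ\Phi_j-P_j]\\
&+[P_j-\langle P_j\rangle-\Pi P_j]-Dh\,\langle P_j\rangle.
\end{aligned}
$$

Up to a factor $C$, the four terms are bounded on $\mathcal D_{j+1}$ by

$$\gamma^{-1}\delta^{2L-8},\qquad\delta^{2L-5},\qquad\delta^{L-1}\exp(-\tfrac12\delta^{-\vartheta/2}),\qquad\delta^{2L-6}.$$

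Hence $|P_{j+1}|\le\delta^{3L/2}=\delta_{j+1}^L$. Also $|D\omega_{j+1}-D\omega_j|\le C\delta_j^{L-2}$, and these increments have sum less than 1. This proves (10) for all $j$.

*The excluded set.* Let $\chi_j$ be a smooth cutoff on $\mathbb R^m$, equal to 1 within $\delta_j^2/4$ of $Y_j$ and supported within $\delta_j^2/2$, with $|\partial^\beta\chi_j|\le C\delta_j^{-2|\beta|}$ for $|\beta|\le\ell+1$. The function $\omega+\sum_{i<j}\chi_i\langle f_i\rangle$ equals $\omega_j$ on $Y_j$. It differs from $\omega$ by at most $\delta_0$ in $C^{\ell+1}(Y)$. Thus (9) applies to its scalar product with any unit vector, and

$$|Y_j\setminus Y_{j+1}|\le CK_j^d\,\gamma^{-C}\delta_j^{1/\ell}=C\gamma^{-C}\delta_j^{1/(2\ell)}.$$

For $a$ large, $Y_\infty=\bigcap Y_j$ therefore satisfies $|Y\setminus Y_\infty|\le\gamma^2$.

*The tori.* The maps $\mathrm{id}+\chi_{j+1}(\Phi_j-\mathrm{id})$ are within $\delta_j^{10}$ of the identity in $C^1(\mathbb T^d\times\mathbb R^m)$. Their compositions converge to a map $\Psi$ such that $\Psi-\mathrm{id}$ has supremum and Lipschitz constant less than $\delta_0$.

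For $y\in Y_\infty$, all the cutoffs encountered equal 1. So $\Psi(\cdot,y)$ is the limit of $\Phi_0\circ\dots\circ\Phi_j(\cdot,y)$, and this limit is uniform on $|\mathrm{Im}\,x|<\gamma/2$. It is a symmetric analytic embedding. Since $P_j\to0$, it carries the linear flow of frequency $\omega_\infty=\lim\omega_j(y)$ to the flow of (7). This frequency is Diophantine, because $|k\cdot\omega_\infty|\ge\delta_j/2$ for $0<|k|\le K_j$, and $\delta_j=K_{j-1}^{-3/(2\vartheta)}$.

Finally, $\Psi(\mathbb T^d\times Y_\infty)$ lies in $\mathbb T^d\times Y$ and has measure at least $(1-\delta_0)^{d+m}|\mathbb T^d\times Y_\infty|$. Its complement has measure at most $C\gamma^2\le\gamma$. ∎

## 4. A thermostatted free particle

### 4.1. First integral and angle variables

Consider $\dot q=p$, $\dot p=-\xi p/Q$, $\dot\xi=p^2-T$ in the region $p>0$. In the variables

$$p=\sqrt T\,e^\sigma,\qquad \xi=\sqrt{QT}\,\alpha,\qquad \tau=t\sqrt{T/Q},$$

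the last two equations become

$$\frac{d\sigma}{d\tau}=-\alpha,\qquad\frac{d\alpha}{d\tau}=e^{2\sigma}-1.\tag{12}$$

They have the first integral

$$G=\frac{\alpha^2}2+W(\sigma),\qquad W(\sigma)=\frac{e^{2\sigma}-1}2-\sigma.$$

This is the integral which [19, Theorem 3.1] associates with the momentum.

Each level $G>0$ is a periodic orbit. Let $\psi\in\mathbb T$ be the angle proportional to time which vanishes where $\alpha=0$ and $\sigma>0$. Then $\sigma$ is even and $\alpha$ is odd in $\psi$. Define the analytic functions

$$I_k(G)=\oint e^{k\sigma}\,d\tau,\qquad u(G)=\frac{I_1(G)}{I_0(G)}.$$

The frequency of $\psi$ and the mean velocity are

$$\nu(G)=\frac{2\pi\sqrt{T/Q}}{I_0(G)},\qquad v(G)=\sqrt T\,u(G).\tag{13}$$

Let $\chi(\psi,G)$ be the odd solution of $\nu\,\partial_\psi\chi=p-v$, and put $\theta=q-\chi$. Then

$$\dot\theta=v(G),\qquad\dot\psi=\nu(G),\qquad\dot G=0,$$

and $\mathcal R$ changes the signs of both angles. The region $p<0$ is the same, with $-v$ in place of $v$.

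### 4.2. The frequencies at large amplitude

We write $A\asymp B$ if $A/B$ stays between two positive constants.

**Lemma 4.1.** *As $G\to\infty$,*

$$I_0=2\sqrt{2G}\Big(1+\frac{\ln G}{4G}+O(G^{-1})\Big),\qquad I_1=\pi\Big(1+\frac1{2G}\Big)+O(G^{-3/2}),$$

$$I_{-1}\asymp e^G,\qquad I_{1/2}\to0,\qquad Gu'/u\to-\tfrac12.$$

*In particular, for $k=1$ and for $k=1/2$, the functions $1$, $1/I_0$ and $I_k/I_0$ are linearly independent.*

*Proof.* Let $\sigma_-(E)<0<\sigma_+(E)$ be the roots of $W=E$, and put

$$\rho_k(E)=\sum_\pm\frac{e^{k\sigma_\pm}}{|e^{2\sigma_\pm}-1|},\qquad \mathcal A\rho(G)=\sqrt2\int_0^G\frac{\rho(E)}{\sqrt{G-E}}\,dE.$$

Then $I_k=\mathcal A\rho_k$. Rescaling the interval of integration to $[0,1]$ gives $GI_k'=\mathcal A(\frac12\rho_k+E\rho_k')$.

Near $E=0$, both $\rho_k$ and $E\rho_k'$ are $O(E^{-1/2})$. As $E\to\infty$, we have $\sigma_-=-E+O(1)$ and $e^{2\sigma_+}=2E+O(\ln E)$. Using $\sigma_\pm'=1/(e^{2\sigma_\pm}-1)$, we find

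$$\rho_0=1+\frac1{2E}+O(E^{-3/2}),\qquad E\rho_0'=O(E^{-1}),\qquad\tfrac12\rho_1+E\rho_1'=O(E^{-5/4}),$$

together with $\rho_{-1}\asymp e^E$ and $\rho_{1/2}=O(E^{-3/4})$.

Now $\mathcal A1=2\sqrt{2G}$, and $\mathcal A[(1+E)^{-1}]=\sqrt{2/G}\,(\ln G+O(1))$. If $\rho$ is integrable and is $O(1/E)$ at infinity, splitting the integral at $G/2$ gives $\mathcal A\rho=O(G^{-1/2})$. This proves the claims on $I_0$, $I_{-1}$ and $I_{1/2}$. It also gives $GI_0'/I_0\to1/2$ and $GI_1'\to0$, so it remains only to expand $I_1$.

On the arc $\sigma\ge0$, put $\varphi=\arctan(\alpha e^{-\sigma})$. By (12) and the identity $e^{2\sigma}+\alpha^2=2G+1+2\sigma$,

$$e^\sigma d\tau=\Big(1+\frac1{2G+2\sigma}\Big)d\varphi.$$

On this arc $\sigma=O(\ln G)$, and $\varphi$ increases by $2\arctan\sqrt{2G}$. The contribution to $I_1$ is therefore

$$\pi-\sqrt{2/G}+\frac\pi{2G}+O(G^{-3/2}).$$

The arc $\sigma\le0$ contributes $\mathcal A\rho$ with $\rho=-\frac d{dE}e^{\sigma_-}$. This function has integral 1 and decays exponentially, so $\mathcal A\rho=\sqrt{2/G}+O(G^{-3/2})$. Adding the two contributions gives the expansion.

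The last assertion holds because $I_0\to\infty$, while $I_1$ and $I_{1/2}$ are non-constant and have finite limits. ∎

## 5. The rotor chain

Let $N\ge3$ and $U=0$, and let $V$ be $2\pi$-periodic. A rapidly turning rotor exerts almost no mean force on its neighbours. With stochastic reservoirs, such decoupling only delays convergence to the steady state [12, 16]. The change of variables (14) below is modelled on the averaging in those papers.

Fix integers $c_2,\dots,c_{N-1}$, and put $c_1=c_N=0$ and $\Delta_i=c_{i+1}-c_i$. Call $c$ *$\Lambda$-good* if $|\Delta_i|\ge\Lambda$ for $i=1,\dots,N-1$. For such $c$, define

$$\tilde p_i=p_i-\frac{V(r_i)}{\Delta_i}+\frac{V(r_{i-1})}{\Delta_{i-1}},\tag{14}$$

omitting the terms which refer to nonexistent bonds. This change preserves volume and commutes with $\mathcal R$.

On any complex domain where $p-c$ and $\xi$ are bounded and $\mathrm{Im}\,q$ is small,

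$$\frac d{dt}\frac{V(r_i)}{\Delta_i}=V'(r_i)\,\frac{p_{i+1}-p_i}{\Delta_i}=V'(r_i)+O(\Lambda^{-1}).$$

Since $F_i=V'(r_i)-V'(r_{i-1})$, the forces cancel. In the variables $(q,\tilde p,\xi)$, the system (3) is thus the system with $V=0$ plus a reversible perturbation of size $O(\Lambda^{-1})$, uniformly in $c$.

**Theorem 5.1.** *Let $N\ge3$ and $U=0$, and let $V$ be even, analytic and $2\pi$-periodic. Let $T_1,T_N,Q_1,Q_N$ be any positive numbers. For a ball $B\subset\mathbb R^4$, put*

$$\mathcal B_R=\{(q,p,\xi):(p_1,\xi_1,p_N,\xi_N)\in B,\ |p_i|\le R\text{ for }1<i<N\}.$$

*Then*

$$\lim_{R\to\infty}\frac{|\mathcal I\cap\mathcal B_R|}{|\mathcal B_R|}=1.$$

*In particular, $\mathcal I$ has infinite measure, and (i) and (ii) have negative answers.*

*Proof.* Fix the signs of $\tilde p_1$ and $\tilde p_N$, and apply Section 4.1 at both ends. In the variables

$$x=(\theta_1,\psi_1,q_2,\dots,q_{N-1},\theta_N,\psi_N),\qquad y=(G_1,\tilde p_2-c_2,\dots,\tilde p_{N-1}-c_{N-1},G_N),$$

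the system has the form (7), with $f,g=O(\Lambda^{-1})$ and

$$\omega=\big(\pm v_1(G_1),\ \nu_1(G_1),\ c_2+y_2,\ \dots,\ c_{N-1}+y_{N-1},\ \pm v_N(G_N),\ \nu_N(G_N)\big).$$

Neither $D\omega$ nor the chart $(x,y)\mapsto(q,\tilde p-c,\xi)$ depends on $c$.

By Lemma 4.1 and analyticity, the Wronskians $v_j'\nu_j''-v_j''\nu_j'$ have isolated zeros. Let $Y=Y^1\times[0,1]^{N-2}\times Y^N$, where the $Y^j\subset(0,\infty)$ are compact intervals of length at most 1 which avoid these zeros. At a point of $Y$, the first and second derivatives of $e\cdot\omega$ all vanish only if $e=0$. Hence (8) holds with $\ell=2$ for all small $\gamma$, uniformly in $c$.

Let $\mathcal E_c$ be the cell defined by $(p_1,\xi_1,p_N,\xi_N)\in B$ and $0\le p_i-c_i\le1$ for $1<i<N$. Define $\tilde{\mathcal E}_c$ in the same way, with $\tilde p$ in place of $p$. Their symmetric difference has measure $O(\Lambda^{-1})$.

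Fix $\eta>0$. Finitely many sets $\mathbb T^{N+2}\times Y$, each with a choice of signs, cover $\tilde{\mathcal E}_c$ up to measure $\eta$. This collection does not depend on $c$. We choose $\gamma$ small, then $\Lambda$ large, and apply Theorem 3.2 to each of these sets. We obtain $|\mathcal E_c\setminus\mathcal I|\le3\eta$ for every $\Lambda$-good $c$.

Since $N\ge3$, each $\Delta_i$ is a nonzero linear form in $(c_2,\dots,c_{N-1})$. The proportion of cells meeting $\mathcal B_R$ which are not $\Lambda$-good is therefore $O(\Lambda/R)$. We let $R\to\infty$ and then $\eta\to0$. ∎

**Remark 5.1.** When $T_1=T_N=T$, the density $\exp[-(H+\sum_j\xi_j^2/2Q_j)/T]$ is invariant. The theorem shows that it is not ergodic for any value of the thermostat masses. The tori lie at large momenta and have small weight for this density, so they need not be seen in a simulation started from thermal data.

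## 6. The Fermi–Pasta–Ulam chain

We now take $N\ge2$, $U=0$ and $V''(0)>0$. Here a fast particle does not decouple from its neighbours, so we use the thermostats themselves as the fast variables. We put $Q_j=\varepsilon^2\bar Q_j$ and look for motions in which the whole chain drifts to the right.

### 6.1. The averaged equations

Use the variables $(\psi_j,G_j)$ of Section 4.1 at both ends. The angles $\psi_j$ turn at speed $\varepsilon^{-1}\nu_j+O(1)$, where $\nu_j$ now denotes (13) with $Q=\bar Q_j$. The force changes $G_j$ at the rate

$$\dot G_j=\frac{F_j}{\sqrt{T_j}}\,(e^{\sigma_j}-e^{-\sigma_j}).\tag{15}$$

By Lemma 4.1, $u'<0$ for large $G$. There we can use $v_j=\sqrt{T_j}\,u(G_j)$ as a coordinate in place of $G_j$. Put

$$P=(v_1,p_2,\dots,p_{N-1},v_N),\qquad Z=(r,P),\qquad S(r,P)=(-r,P).$$

In the time $t/\varepsilon$, the system has the form (5). By (15), its average, written in the time $t$, is

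$$\dot r_i=P_{i+1}-P_i,\qquad \mu_i\dot P_i=F_i(r),\tag{16}$$

where $\mu_i=1$ for $1<i<N$ and

$$\frac1{\mu_j}=\frac{u'\,(I_1-I_{-1})}{I_0}(G_j)\qquad(j=1,N).$$

These are the equations of an isolated chain whose end masses depend on their velocities. The temperatures enter only through these masses.

For every small $v>0$, the point $r=0$, $P=(v,\dots,v)$ is an equilibrium of (16). At this point, Lemma 4.1 gives

$$\frac{\pi^2T_j}{8v^2}=G_j+\frac12\ln G_j+O(1),\qquad \frac1{\mu_j}\asymp G_j^{-2}e^{G_j}.$$

Also $\nu_j=2\pi v/(\bar Q_j^{1/2}I_1(G_j))$ by (13). Hence, as $v\to0$,

$$\mu_j\asymp v^{-5}\exp\Big(-\frac{\pi^2T_j}{8v^2}\Big),\qquad \nu_j=\frac{2v}{\sqrt{\bar Q_j}}\Big(1-\frac{4v^2}{\pi^2T_j}+o(v^2)\Big).\tag{17}$$

In particular, the masses are positive on some interval $0<v<v_0$.

Let $\mathsf D$ be the difference matrix, $(\mathsf DP)_i=P_{i+1}-P_i$, and let $M=\mathrm{diag}(\mu_i)$. The linearization of (16) is $\ddot r=-V''(0)\,\mathsf DM^{-1}\mathsf D^Tr$. The matrix $\mathsf DM^{-1}\mathsf D^T$ is positive definite and tridiagonal, with nonzero off-diagonal entries. Its eigenvalues $0<\lambda_1<\dots<\lambda_{N-1}$ are therefore simple. The equilibrium is elliptic, with frequencies $\omega_k(v)=\sqrt{V''(0)\lambda_k}$.

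### 6.2. Independence of the frequencies

**Lemma 6.1.** *If $T_1\ne T_N$, the functions $1,\nu_1,\nu_N,\omega_1,\dots,\omega_{N-1}$ are linearly independent on $(0,v_0)$.*

*Proof.* Assume $T_1>T_N$, and consider a linear relation as $v\to0$. We eliminate its terms in four steps.

*The unbounded frequencies.* If $N=2$, the only eigenvalue tends to infinity. If $N\ge3$, the two largest eigenvalues are $1/\mu_1+O(1)$ and $1/\mu_N+O(1)$, and the others are bounded. By (17), $\mu_1/\mu_N\to0$ and $\mu_N\to0$. So the unbounded frequencies do not occur in the relation.

*The thermostat frequencies.* The $\lambda_k$ are the nonzero roots of $\det(\mathsf D^T\mathsf D-\lambda M)$. For $N\geq 3$ and $\mu_1=\mu_N=0$, this is the characteristic polynomial of a free chain of $N-2$ unit masses, which has $N-3$ simple positive roots. The bounded eigenvalues are thus positive analytic functions of $(\mu_1,\mu_N)$ near $(0,0)$. The relation reads

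$$A_1\nu_1+A_N\nu_N+\Phi(\mu_1,\mu_N)=0,\qquad \Phi=c_0+\sum_{k=1}^{N-3}c_k\sqrt{\lambda_k},$$

where the sum is empty if $N\le3$.

Letting $v\to0$ gives $\Phi(0,0)=0$, so the last term is exponentially small. By (17), the terms of orders $v$ and $v^3$ give

$$\sum_jA_j\bar Q_j^{-1/2}=\sum_jA_j\bar Q_j^{-1/2}T_j^{-1}=0.$$

Hence $A_1=A_N=0$.

*The function $\Phi$ vanishes identically.* By (17),

$$\mu_1^a\mu_N^b\asymp v^{-5(a+b)}\exp\Big(-\frac{\pi^2(aT_1+bT_N)}{8v^2}\Big).$$

The map $(a,b)\mapsto(a+b,\,aT_1+bT_N)$ is injective. The ratio of any two distinct monomials therefore tends to 0 or to $\infty$. If $\Phi\not\equiv0$, take a Taylor polynomial of high degree. One of its monomials dominates all the others and the remainder, which contradicts $\Phi(\mu_1(v),\mu_N(v))=0$. This finishes the proof if $N\le3$.

*The bounded frequencies.* Let $N\ge4$, and set $\mu_1=0$ and $\mu_N=\mu$. Let $x\neq 0$ be a null vector of $\mathsf D^T\mathsf D-\lambda M$, with $\lambda\ne0$. Then $x_1=x_2$. Also $x_N\ne0$, since otherwise the rows, read from the last one upwards, give $x=0$. For $\hat x=(x_2,\dots,x_{N-1})$, the interior rows and the sum of all rows give

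$$(K-\lambda)\hat x=x_NK\mathbf 1,\qquad \mathbf 1^T\hat x+\mu x_N=0.$$

Here $K$ is the positive definite tridiagonal matrix with diagonal $(1,2,\dots,2)$ and off-diagonal entries $-1$. The vector $K\mathbf 1$ is the last basis vector, and no eigenvector of $K$ is orthogonal to it. So $\lambda$ differs from the eigenvalues $\lambda_i^*$ of $K$, and

$$\mu=R(\lambda):=-\mathbf 1^T(K-\lambda)^{-1}K\mathbf 1=\sum_i\frac{w_i}{\lambda-\lambda_i^*},\qquad w_i>0.$$

Let $\Theta$ be a continuous branch of $-\arctan R$ on $\mathbb R$. It is analytic, and $\Theta'>0$ everywhere, including at the poles of $R$. With $s=-\arctan\mu$, we have

$$\lambda_k=\Theta^{-1}(s+n_k\pi)$$

for integers $n_1<\dots<n_{N-3}$.

Suppose that $k\ge1$ is the least index with $c_k\ne0$. Continue the identity $\Phi=0$ analytically as $s$ decreases from 0 to $\Theta(0)-n_k\pi$. At the endpoint $\lambda_k$ has a simple zero, so the derivative of $\sqrt{\lambda_k}$ is unbounded. The later eigenvalues remain positive and analytic there, which is a contradiction. Thus $c_k=0$ for all $k\geq 1$, and then $c_0=0$. ∎

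### 6.3. Proof of non-conduction

**Theorem 6.2.** *Let $N\ge2$ and $U=0$, and let $V$ be even and analytic with $V''(0)>0$. Fix positive numbers $T_1\ne T_N$, $\bar Q_1$ and $\bar Q_N$. For all sufficiently small $\varepsilon>0$, the system (3) with $Q_j=\varepsilon^2\bar Q_j$ has $|\mathcal I|>0$. In particular, (i) and (ii) have negative answers for the FPU β chain with light thermostats.*

*Proof.* Choose $v^*\in(0,v_0)$ at which:

- the derivatives of orders $1,\dots,N+1$ of $(\nu_1,\nu_N,\omega_1,\dots,\omega_{N-1})$ form an invertible matrix;
- $(\nu_1,\nu_N)$ is Diophantine;
- $\omega_1,\dots,\omega_{N-1}$ are rationally independent.

By Lemma 6.1 and analyticity, almost every $v^*$ has these properties. Let $b$ be given by Theorem 3.2 for $d=\ell=N+1$ and $m=N$, and fix an integer $n>3+(N+2)b$.

Apply Lemma 3.1, case (b), at $Z^*=(0,(v^*,\dots,v^*))$. In the time $t$, and up to remainders $O(\varepsilon^{-1}\varrho^n)$, we obtain a reversible system

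$$\dot\psi=\varepsilon^{-1}\Xi(Z,\varepsilon),\qquad\dot Z=\bar b(Z,\varepsilon),\tag{18}$$

whose second equation is (16) at $\varepsilon=0$. We first put (18) in normal form.

*Linear terms.* By reversibility, $\dot r$ is even and $\dot P$ is odd in $r$. Let $w=\dot r|_{r=0}=\mathsf DP+O(\varepsilon)$, and use $(P_1,w)$ as coordinates in place of $P$. Writing $O_2$ for terms at least quadratic in $(r,w)$, we have

$$\dot r=w+O_2,\qquad\dot w=-A(P_1,\varepsilon)\,r+O_2,\qquad\dot P_1=l(P_1,\varepsilon)\cdot r+O_2,$$

where $A(v,0)=V''(0)\,\mathsf DM^{-1}\mathsf D^T$. The variable $\zeta=P_1+l\cdot A^{-1}w$ satisfies $\dot\zeta=O_2$.

Near $(v^*,0)$, the real matrix $A(\zeta,\varepsilon)$ has simple positive eigenvalues $\omega_k(\zeta,\varepsilon)^2$. Express $r$ and $w$ in an analytic real eigenbasis, and put $z_k=w_k+\mathrm i\omega_kr_k$. Then

$$\dot\zeta=O(|z|^2),\qquad\dot z_k=\mathrm i\omega_k(\zeta,\varepsilon)z_k+O(|z|^2),$$

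and $S$ acts as $(\zeta,z)\mapsto(\zeta,\bar z)$.

*Nonlinear terms.* We remove the monomials $z^a\bar z^{a'}$ of degrees $2,\dots,n-1$ by Birkhoff's procedure, with coefficients analytic in $(\zeta,\varepsilon)$. The dependence on $\zeta$ produces only terms of higher degree. The divisors are $\mathrm i(a-a')\cdot\omega$ in the equation for $\zeta$, and $\mathrm i((a-a')\cdot\omega-\omega_k)$ in the equation for $z_k$. By reversibility the coefficients of the vector field are imaginary. The transformations therefore have real coefficients and commute with $S$.

By rational independence, the monomials which remain are products of the $|z_i|^2$, multiplied by $z_k$ in the equation for $z_k$. Since $\dot\zeta$ is odd under $S$, none of them occurs in it. Hence

$$\dot\zeta=O(|z|^n),\qquad\dot z_k=\mathrm i\tilde\omega_kz_k+O(|z|^n),$$

where the $\tilde\omega_k$ are real analytic functions of $(\zeta,|z_1|^2,\dots,|z_{N-1}|^2,\varepsilon)$.

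*The fast angles.* The function $\Xi$ is even under $S$. With the same divisors, we find degree by degree a real polynomial $\chi=O(|z|)$ in $(z,\bar z)$, odd under $S$, such that along (18)

$$\dot\chi=\Xi-\tilde\nu+O(|z|^n).$$

Here $\tilde\nu$ depends on the same variables as $\tilde\omega$. We replace $\psi$ by $\psi-\chi/\varepsilon$. At $z=0$ and $\varepsilon=0$, the vector $(\tilde\nu,\tilde\omega)$ equals $(\nu_1,\nu_N,\omega_1,\dots,\omega_{N-1})$ evaluated at $v=\zeta$.

*Rescaling.* Put

$$\zeta=v^*+\varepsilon y_0,\qquad z_k=\varepsilon^2y_ke^{\mathrm i\varphi_k},\qquad y\in[1,2]^N,\qquad x=(\psi,\varphi).$$

On a fixed complex neighbourhood of $\mathbb T^{N+1}\times[1,2]^N$, both $\varrho$ and $\chi/\varepsilon$ are $O(\varepsilon)$. With the remainders restored, the system has the form (7), with

$$\omega(y)=(\varepsilon^{-1}\tilde\nu,\tilde\omega),\qquad D\omega=O(1),\qquad f,g=O(\varepsilon^{n-3}).$$

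For a unit vector $e=(e',e'')$, we have $e\cdot\omega=(\varepsilon^{-1}e',e'')\cdot(\tilde\nu,\tilde\omega)$, and the first factor has length at least 1. The first property of $v^*$ gives

$$\max_{1\le i\le N+1}|\partial_{y_0}^i(e\cdot\omega)|\ge c\,\varepsilon^{N+1}.$$

For small $\varepsilon$, Theorem 3.2 therefore applies with $\gamma=\varepsilon^{N+2}$. All the changes of variables are analytic diffeomorphisms which respect the symmetry, so $|\mathcal I|>0$. ∎

## 7. The $\phi^4$ chain

The last example shows that neither rotation nor drift is needed. Let $U(q)=q^4/4$ and $V(r)=\kappa r^2/2$, and take heavy thermostats, $Q_j=\bar Q_j/\varepsilon^2$.

Consider first one end particle at $\kappa=0$, and drop the index $j$. Let $(\hat q(\theta),\hat p(\theta))$ be the orbit of the quartic oscillator with $\langle\hat p^2\rangle=T$. We parametrize it by its angle variable, with $\hat q$ odd and $\hat p$ even, and denote its frequency by $\Omega$. Its energy is $3T/4$ by the virial identity. Put

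$$q=e^{\sigma/2}\hat q(\theta),\qquad p=e^\sigma\hat p(\theta),\qquad\xi=\sqrt{3QT/2}\;\alpha,\qquad\lambda=\sqrt{2T/(3\bar Q)}.$$

Then (3) becomes

$$\dot\theta=\Omega e^{\sigma/2}+O(\varepsilon),\qquad\dot\sigma=-\varepsilon\lambda\alpha\,\frac{\hat p^2}T,\qquad\dot\alpha=\varepsilon\lambda\Big(e^{2\sigma}\frac{\hat p^2}T-1\Big).\tag{19}$$

Averaging over $\theta$ gives (12) again, with $\tau=\varepsilon\lambda t$. This is the averaged system of [19] for the quartic oscillator, whose action is proportional to $e^{3\sigma/2}$.

**Theorem 7.1.** *For each $N\ge2$, there is an integer $n$ with the following property. For any positive $T_1,T_N,\bar Q_1,\bar Q_N$ and all sufficiently small $\varepsilon>0$, the $\phi^4$ chain with $Q_j=\bar Q_j/\varepsilon^2$ and $0\le\kappa\le\varepsilon^n$ has $|\mathcal I|>0$.*

*Proof.* Let $b$ be given by Theorem 3.2 for $d=N+2$, $m=N$ and $\ell=2$, and take $n>2b+1$. By Lemma 4.1, we can choose $G^*>0$ at which the first and second derivatives of $(I_{1/2}/I_0,\,1/I_0)$ are independent.

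Apply Lemma 3.1, case (a), to (19) near the curve $G=G^*$, and drop the remainders for the moment. After division by $\varepsilon\lambda$, the slow system is a reversible analytic perturbation of (12). Its orbits near that curve cross the symmetry line $\alpha=0$ twice, so they are closed. As in Section 4.1, we obtain symmetric coordinates $(\psi,G)$, analytic in $\varepsilon$, in which

$$\dot G=0,\qquad\dot\psi=\varepsilon\tilde\nu(G,\varepsilon),\qquad\dot\theta=\Xi(\psi,G,\varepsilon),$$

with $\Xi$ even in $\psi$.

Let $\tilde\Omega=\langle\Xi\rangle$, and let $\chi$ be the odd solution of $\tilde\nu\,\partial_\psi\chi=\Xi-\tilde\Omega$. The angle $\theta-\chi/\varepsilon$ turns at the constant speed $\tilde\Omega$. At $\varepsilon=0$,

$$\tilde\Omega=\Omega\,I_{1/2}/I_0,\qquad\tilde\nu=2\pi\lambda/I_0.$$

We use these variables at both ends. For each interior oscillator, we use as coordinates its angle and its frequency, the latter in $[1,2]$. Let $Y$ be the product of these intervals with two small fixed intervals around $G^*$.

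On the complex neighbourhood of $\mathbb T^{N+2}\times Y$ of width $\varepsilon^2$, we have $\mathrm{Im}(\chi/\varepsilon)=O(\varepsilon)$. All the functions involved are therefore analytic there. With the remainders and the coupling restored, the system has the form (7), with $D\omega=O(1)$ and

$$f,g=O\big((\varepsilon^n+\kappa)/\varepsilon\big)=O(\varepsilon^{n-1}).$$

By the choice of $G^*$, the left-hand side of (8) is at least $c\varepsilon$. Theorem 3.2 applies with $\gamma=\varepsilon^2$. ∎
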